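\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tay}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfa}{\mathbf{a}}
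\newcommand{\bfb}{\mathbf{b}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\htop}{\mathfrak{h}^{\mathrm{top}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The higher Cotangent Cohomology Modules for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the third cotangent cohomology of the Stanley--Reisner ring of every matroid, in all multidegrees and over all fields, by counting flats of the dual matroid. If a set $\bfb$ has rank $\rho$ in the dual matroid, we show that $T^i_{-\bfb}$ vanishes for $i\geqslant 2\rho$ and that $T^{2\rho-1}_{-\bfb}$ is a sum of copies of a piece of a holonomy Lie algebra. The case $\rho=1$ is the formula of Bitsch and Constantinescu for $T^1$. Finally, for every $i\geqslant4$ and every prime $p$ we construct a matroid for which a graded component of $T^i$ is larger in characteristic $p$ than in characteristic zero. Thus a field-independent formula for $T^i$ of matroids exists exactly when $i\leqslant 3$.
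\end{abstract}
\maketitle

\section{Introduction}

The cotangent cohomology modules $T^i$ of a commutative algebra govern its deformations: $T^1$ classifies those of first order, $T^2$ receives the obstructions, and the higher modules appear in derived deformation theory. For Stanley--Reisner rings, Altmann and Christophersen \cite{AC04} described the multigraded components of $T^1$ and $T^2$ as relative cohomology groups. For matroids, Bitsch and Constantinescu \cite[Theorem~4.7]{BC22} turned the description of $T^1$ into a count of circuits. The module $T^2$ was treated for uniform matroids and in corank at most two in \cite{CKNSV}, and for all matroids by Wang \cite{Wan26}. None of these answers depends on the field. For $i\geqslant3$, Ilten, Meazzini and Petracci \cite{IMP26} obtained general results in characteristic zero and a complete description of $T^3$ and $T^4$ for flag complexes. The flag matroids, however, are only the joins of matroids of rank at most one.

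In this paper we determine for which $i$ the theorem of Bitsch and Constantinescu has an analogue. We give a counting formula for every component of $T^3$ of every matroid, and we prove that for each $i\geqslant 4$ no formula independent of the field exists. The two results are linked by a third, which extends the count of circuits to all odd cohomological degrees. If $\bfb$ has rank $\rho$ in the dual matroid, then $T^i_{-\bfb}=0$ for $i\geqslant2\rho$, and $T^{2\rho-1}_{-\bfb}$ is described by the holonomy Lie algebra of the restriction of the dual matroid to $\bfb$. For $i\geqslant4$ we do not treat degrees whose negative part is not squarefree.

Our main tool is a finite complex built from the Taylor resolution. The algebra structure of that resolution was used in a similar way by Berglund \cite{Ber06} for Poincar\'e series and in \cite{IMP26} for cotangent cohomology. The use of flats of the dual matroid follows \cite{Wan26}.

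Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:bounds} we introduce the complex and bound the degrees in which it has cohomology (Propositions~\ref{prop:complex} and~\ref{prop:bounds}). Section~\ref{sec:top} computes $T^{2\rho-1}_{-\bfb}$ (Theorem~\ref{thm:top}). Section~\ref{sec:T3} computes $T^3$ (Theorem~\ref{thm:T3}) and shows that it vanishes only for complete intersections (Corollary~\ref{cor:ci}). In Section~\ref{sec:field} we embed the top cohomology of an arbitrary graded poset with at least three levels in the cotangent cohomology of a matroid, and deduce the dependence on the field (Theorem~\ref{thm:field}).

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Combinatorics}
We refer to \cite{Oxl11} for matroid theory. Let $\M$ be a matroid on $E=[n]$, viewed as the simplicial complex of its independent sets, and let $\cN$ be its dual. \emph{Rank, closure, flats and spanning sets always refer to $\cN$.} The \textbf{corank} of $Z\subseteq E$ is $\crk Z=\rk E-\rk Z$. Flats of rank one and two are \textbf{points} and \textbf{lines}. Flats of corank one and two are \textbf{hyperplanes} and \textbf{colines}. A set belongs to $\M$ if and only if its complement spans. The circuits of $\M$ are the sets $E\setminus H$ with $H$ a hyperplane, and the nullity of $W$ in $\M$ is $\crk(E\setminus W)$.

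Let $\bfb\subseteq E$ be a nonempty set of rank $\rho$ containing no coloop of $\M$, that is, no loop of $\cN$. Put
\[
\cL_\bfb=\{Z\neq E\text{ a flat}: Z\cup\bfb\text{ spans}\}.
\]
The members of $\cL_\bfb$ have corank at most $\rho$. Those of corank $\rho$ are the \textbf{complements} of $\bfb$, and we write $m(\bfb)$ for their number. A complement $X$ is disjoint from $\bfb$ and satisfies $(\cN/X)|_\bfb=\cN|_\bfb$. Every $Z\in\cL_\bfb$ contains a complement: extend a basis of $\bfb$ to a basis of $\cN$ by elements of $Z$, and take the closure of the added elements. If $\rho=1$, then $m(\bfb)$ is the number of circuits of $\M$ containing $\bfb$. We write $s(\bfb)$ for the number of points of $\cN|_\bfb$.

The \textbf{holonomy Lie ring} $\hol(\cN')$ of a loopless matroid $\cN'$ of rank $\rho$ \cite{Koh83,Lof20} has a generator $y_p$ for each point $p$, and the relations
\begin{equation}\label{eq:hol}
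\Big[y_p,\sum_{q\subseteq\ell}y_q\Big]=0\qquad\text{for each line $\ell$ and each point $p\subseteq\ell$}.
\end{equation}
The relations are homogeneous for the length of a bracket and for the flat spanned by its letters. Hence the brackets of $\rho$ independent points span a direct summand, which we denote by $\htop(\cN')$. It is $\Z$ if $\rho=1$. If $\rho=2$ and there are $s$ points, it is $\bigwedge^2\Z^{s-1}$. We write $\Lie(w)$ for the multilinear part of the free Lie ring on $w$ letters. It is free abelian of rank $(w-1)!$.

\subsection{Algebra}
Let $\K$ be any field, $S=\K[x_1,\dots,x_n]$, $I\subseteq S$ the Stanley--Reisner ideal of $\M$, and $R=S/I$. We write $T^i(\M)$ for the Andr\'e--Quillen cohomology $D^i(R/\K;R)$ \cite{Qui70}. It is $\Z^n$-graded. Degrees are written as $\bfa-\bfb$ with $\bfa,\bfb\in\N^n$ of disjoint supports, and $0$-$1$ vectors are identified with their supports. The next lemma is \cite[Proposition~11]{AC04} for $i\leqslant2$ and \cite[Theorem~4.1]{IMP26} in characteristic zero.

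\begin{lemma}\label{lem:link}
Let $i\geqslant1$ and $A=\supp\bfa$. Then $T^i_{\bfa-\bfb}(\M)=0$ if $A\notin\M$. Otherwise $T^i_{\bfa-\bfb}(\M)\cong T^i_{-\bfb}(\lk_\M A)$, where the link is the matroid $\M/A$ on $E\setminus A$.
\end{lemma}
\begin{proof}
The cotangent complex consists of free modules generated in degrees from $\N^n$. So in degree $\bfa-\bfb$ only those components of $R$ occur whose $A$-coordinates are positive. They do not change when the variables in $A$ are inverted. The localized ring is $0$ if $A\notin\M$, and otherwise a Laurent polynomial ring over $\K[\lk_\M A]$. We conclude by localization and smooth base change.
\end{proof}

It is therefore enough to consider $\bfa=0$. Put $\overline T{}^i=D^i(R/S;R)$. By the Jacobi--Zariski sequence $\overline T{}^i_{-\bfb}=T^i_{-\bfb}(\M)$ for $i\geqslant1$, with one exception: if $i=1$ and $\bfb=\{l\}$, one must divide by the class of $\partial/\partial x_l$. We will also use the exact sequence
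\begin{equation}\label{eq:quillen}
\Hom_S\big(\textstyle\bigwedge^2I,R\big)\longrightarrow T^3(\M)\longrightarrow\Ext^3_S(R,R),
\end{equation}
which is the graded dual of a part of the sequence of low degree terms of Quillen's fundamental spectral sequence \cite[\S6]{Qui70}.

A \textbf{family} is a nonempty set $\sigma$ of hyperplanes, and $X_\sigma$ is their intersection. The \textbf{Taylor resolution} $\Tay$ of $R$ over $S$ has as basis $1$ and the elements $e_\sigma$, of homological degree $\#\sigma$ and multidegree $E\setminus X_\sigma$. It is a strictly graded-commutative dg algebra. The product $e_\sigma e_\tau$ is a signed monomial times $e_{\sigma\cup\tau}$ if $\sigma\cap\tau=\emptyset$, and is zero otherwise. Restrictions of matroids are shellable \cite{Bjo92}, so Hochster's formula gives
\begin{equation}\label{eq:betti}
\Tor^S_j(R,\K)_{E\setminus X}=0\quad\text{unless}\quad j=\crk X.
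\end{equation}
Equivalently, the complex $C(X)=\Hom_S(\Tay,\K)_{-(E\setminus X)}$, which has as basis the families with $X_\sigma=X$, has cohomology only in degree $\crk X$.

\section{Bounds for the cotangent cohomology in squarefree degrees}\label{sec:bounds}

In this section $\bfb$ is a $0$-$1$ vector. We describe a finite complex which computes $\overline T{}^i_{-\bfb}$ for all $i$ and all fields.

\begin{definition}
Flats $X_1,\dots,X_w\neq E$ are \textbf{admissible} if the vector $\sum_j(E\setminus X_j)-\bfb$ lies in $\N^n$ and its support belongs to $\M$. Families $\sigma_1,\dots,\sigma_w$ are admissible if $X_{\sigma_1},\dots,X_{\sigma_w}$ are. We write $(\sigma_1|\cdots|\sigma_w)$ for such a list.
\end{definition}

Put $X=\bigcap_jX_j$, and let $\bfb_j$ be the set of elements of $\bfb$ which lie in all the flats except $X_j$. Then admissibility means that
\begin{equation}\label{eq:adm}
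X\cap\bfb=\emptyset\qquad\text{and}\qquad X\cup\bfb_1\cup\dots\cup\bfb_w\ \text{ spans}.
\end{equation}

Take the free graded Lie ring on symbols $\xi_\sigma$ of degree $\#\sigma+1$, with the derivation
\begin{equation}\label{eq:delta}
\delta\xi_\sigma=\sum_{H\notin\sigma}\pm\,\xi_{\sigma\cup\{H\}}+\sum_{\sigma=\sigma'\sqcup\sigma''}\pm\,[\xi_{\sigma'},\xi_{\sigma''}].
\end{equation}
The second sum runs over unordered splittings. The signs come from the differential and the product of $\Tay$. Let $\cK_\Z^i$ be spanned by the Lie monomials of degree $i+1$ with admissible letters. The differential of $\cK_\Z$ is $\delta$, followed by discarding the monomials which are not admissible. Admissible letters are distinct, so $\cK_\Z$ is a finite complex of free abelian groups. We put $\cK=\cK_\Z\otimes\K$.

\begin{proposition}\label{prop:complex}
For all $i$ we have $\overline T{}^i_{-\bfb}\cong H^i(\cK)$.
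\end{proposition}
\begin{proof}
In characteristic zero this is the usual comparison with Harrison cohomology. We show that no division is needed in the degrees which matter. Call $d\in\N^n$ \emph{dependent} if $\supp d\notin\M$, and \emph{thin} if $\{l:d_l\geqslant2\}\in\M$. Degrees below a thin degree are thin, and
\begin{equation}\label{eq:thin}
\text{if a thin degree is a sum of dependent degrees, then the summands are distinct.}
\end{equation}

\emph{Step 1.} Call a map $F\to F'$ of complexes of free multigraded $R$-modules a \emph{thin equivalence} if $F\otimes_R\K\to F'\otimes_R\K$ is a quasi-isomorphism in all thin degrees. Such a map induces an isomorphism on $H^*\Hom_R(-,R)_{-\bfb}$. Indeed, $\Hom_R(F,R)_{-\bfb}$ is dual to $(F\otimes_RR^\vee)_\bfb$, where $R^\vee$ is the graded dual of $R$. Filtering $R^\vee$ by total degree gives an exhaustive increasing filtration whose quotients are sums of complexes $(F\otimes_R\K)_{\bfb+d}$ with $\supp d\in\M$. The degrees $\bfb+d$ are thin.

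\emph{Step 2.} Let $A$ be a nonunital strictly graded-commutative dg algebra over $R$ or $\K$ with a basis in dependent degrees. Let $\Har(A)$ be its bar construction modulo shuffle products, shifted so that $A$ is the part of length one. By \eqref{eq:thin}, in a thin degree $d$ the space $\Har(A\otimes\K)_d$ is, up to shifts, the direct sum of the spaces
\[
\Lie(w)^*\otimes(A\otimes\K)_{d_1}\otimes\dots\otimes(A\otimes\K)_{d_w}
\]
over all sets $\{d_1,\dots,d_w\}$ with sum $d$. So $\Har$ preserves thin equivalences.

If $A=\Sym^{\geqslant1}V$ for a complex of vector spaces $V$, then $\Har(A)\to V$ is a quasi-isomorphism in thin degrees. By \eqref{eq:thin} this reduces to the acyclicity of the multilinear Harrison complex in at least two variables, which holds over $\Z$ by the Koszul duality of the commutative and Lie operads \cite{Fre04}.

\emph{Step 3.} The map $S\to R$ is bijective in the degrees which are not dependent. So $R$ has a multigraded free simplicial resolution $P$ over $S$ with $P_0=S$ and all variables in dependent degrees. It also has a semifree dg resolution $Q$ of the same kind, made of exterior and polynomial variables. With the shuffle product, the normalization $NP$ is a strictly graded-commutative dg algebra. The lifting property of $Q$ \cite[\S2.1]{Avr98} gives quasi-isomorphisms $\Tay\leftarrow Q\to NP$ of dg $S$-algebras. By Step 2 they induce thin equivalences
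\[
\Har(\Tay_{>0}\otimes_SR)\longleftarrow\Har(Q_{>0}\otimes_SR)\longrightarrow\Har(NJ),
\]
where $J$ is the kernel of $P\otimes_SR\to R$. The relative cotangent complex is $N(J/J^2)$.

The projection $\Har(NJ)\to N(J/J^2)$ is a thin equivalence too. To see this, tensor with $\K$ and filter by the powers of $J$; the filtration is finite in each multidegree. With $U=(J/J^2)\otimes_R\K$, the associated graded map is $\Har(N\Sym^{\geqslant1}U)\to NU$. In thin degrees, $\Sym^{\geqslant1}NU\to N\Sym^{\geqslant1}U$ is by \eqref{eq:thin} a direct sum of Eilenberg--Zilber maps, hence a quasi-isomorphism. Now Step 2 applies.

Finally, $\Hom_R(\Har(\Tay_{>0}\otimes_SR),R)_{-\bfb}=\cK$. This is because a generator of multidegree $d$ contributes exactly when $R_{d-\bfb}\neq0$.
\end{proof}

If $\bfb$ is empty or contains a coloop of $\M$, then \eqref{eq:adm} never holds, so $T^i_{-\bfb}(\M)=0$ for all $i\geqslant1$.

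\begin{convention}\label{conv}
From now on, unless stated otherwise, $\bfb\subseteq E$ is nonempty and contains no coloop of $\M$, and $\rho=\rk\bfb$.
\end{convention}

\begin{lemma}\label{lem:adm}
Let $X_1,\dots,X_w$ be admissible. Then every $\bfb_j$ is nonempty, and
\[
\sum_j\crk X_j\leqslant\crk X\leqslant\rho.
\]
The admissible lists with $\sum_j\crk X_j=\rho$ correspond bijectively to the choices of a complement $X$ and of nonempty flats $\bfb_1,\dots,\bfb_w$ of $\cN|_\bfb$ which together span $\bfb$ and whose ranks add up to $\rho$. The correspondence is given by $X_j=\cl(X\cup\bigcup_{k\neq j}\bfb_k)$.
\end{lemma}
\begin{proof}
The flat $X_j$ contains $X$ and all $\bfb_k$ with $k\neq j$. So by \eqref{eq:adm} the set $\bfb_j$ contains a basis $A_j$ of $\cN/X_j$. For the same reason $A=\bigcup_jA_j$ is independent in $\cN/X$. Since $X\in\cL_\bfb$, the inequalities follow. If $\#A=\rho$, then $X$ is a complement and $A$ is a basis of $\cN/X$. Comparing coranks gives $X_j=\cl(X\cup(A\setminus A_j))$. Hence $\bigcap_{k\neq j}X_k=\cl(X\cup A_j)$ and $\bfb_j=\bfb\cap\cl A_j$. Conversely, these formulas define an admissible list for every choice as in the statement.
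\end{proof}

The monomials of length at least $w$ span a subcomplex $\cK^{(\geqslant w)}$. Put $\cK^{(w)}=\cK^{(\geqslant w)}/\cK^{(\geqslant w+1)}$. This complex starts in degree $2w-1$ or later, and it is zero for $w>\rho$ by Lemma~\ref{lem:adm}.

\begin{proposition}\label{prop:bounds}
We have $H^i(\cK^{(w)})=0$ for $i>\rho+w-1$, and $H^i(\cK^{(1)})=0$ for $i\neq\rho$.
\end{proposition}
\begin{proof}
Filter $\cK^{(w)}$ by $\sum_j\#X_{\sigma_j}$. The quotients are sums of complexes $\Lie(w)\otimes C(X_1)\otimes\dots\otimes C(X_w)$ with $X_1,\dots,X_w$ admissible, shifted by $w-1$. By \eqref{eq:betti} and Lemma~\ref{lem:adm}, their cohomology lies in degree $\sum_j\crk X_j+w-1\leqslant\rho+w-1$.

Let $R'$ be the quotient of $S$ by the circuits of $\M$ which avoid $\bfb$. The generators of $\Tay$ have squarefree degrees, so
\[
\cK^{(1)}=\Hom_S(\Tay,R)_{-\bfb}=\Hom_S(\Tay,R')_{-\bfb}.
\]
The ideal $I$ has grade $\rk E$. By \eqref{eq:betti}, $R'$ has projective dimension at most $\crk\bfb=\rk E-\rho$. Hence $\Ext^i_S(R,R')=0$ for $i<\rho$.
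\end{proof}

In particular,
\begin{equation}\label{eq:low}
\overline T{}^1_{-\bfb}=0\ \text{ if }\rho\neq1,\qquad \overline T{}^2_{-\bfb}=0\ \text{ if }\rho\neq2,
\end{equation}
in agreement with \cite{BC22} and \cite{Wan26}.

\section{Computing the top cotangent cohomology for matroids}\label{sec:top}

The highest degree allowed by Proposition~\ref{prop:bounds} is $2\rho-1$. There the two parts of the differential \eqref{eq:delta} combine to give the relations \eqref{eq:hol}.

\begin{theorem}\label{thm:top}
Let $\M$ be a matroid and $\K$ a field, and let $\bfb$ and $\rho$ be as in Convention~\ref{conv}. Then $T^i_{-\bfb}(\M)=0$ for $i\geqslant2\rho$. If $\#\bfb>1$, then
\[
T^{2\rho-1}_{-\bfb}(\M)\cong\big(\htop(\cN|_\bfb)\otimes\K\big)^{\oplus m(\bfb)}.
\]
If $\#\bfb=1$, then $\dim T^1_{-\bfb}(\M)=m(\bfb)-1$.
\end{theorem}
\begin{proof}
The vanishing follows from Proposition~\ref{prop:bounds}, because $w\leqslant\rho$. If $\rho=1$, then $\cK$ is concentrated in degree one and has the complements as a basis. For $\bfb=\{l\}$ the class of $\partial/\partial x_l$ is nonzero, since $l$ lies in a circuit. This settles $\rho=1$.

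Let $\rho\geqslant2$. By Proposition~\ref{prop:bounds}, $\cK/\cK^{(\geqslant\rho-1)}$ has no cohomology above degree $2\rho-3$, and $\cK^{(\rho-1)}$ has none above degree $2\rho-2$. By Lemma~\ref{lem:adm}, $\cK^{(\rho)}$ is concentrated in degree $2\rho-1$. Hence $H^{2\rho-1}(\cK)$ is the quotient of $\cK^{(\rho)}$ by the image under $\delta$ of the cocycles of degree $2\rho-2$ in $\cK^{(\rho-1)}$.

By Lemma~\ref{lem:adm}, an admissible list of $\rho$ hyperplanes $H_1,\dots,H_\rho$ is the same as a complement $X$ together with independent points $p_j=\bfb_j$ of $\cN|_\bfb$. The letters $\xi_{H_j}$ are even, and we rename them $y_{p_j}$. In this way $\cK^{(\rho)}$ becomes a sum of $m(\bfb)$ copies of the span of the brackets of $\rho$ independent points in the free Lie algebra on the $y_p$.

A monomial of degree $2\rho-2$ in $\cK^{(\rho-1)}$ involves $\rho-2$ single hyperplanes $H_3,\dots,H_\rho$ and one family of two hyperplanes, which meet in a coline $Z$. The coranks add up to $\rho$. So these flats correspond to a complement $X$, a line $\ell$ and points $p_3,\dots,p_\rho$ of $\cN|_\bfb$, with $Z=\cl(X\cup p_3\cup\dots\cup p_\rho)$. The coranks cannot grow further, so the differential of $\cK^{(\rho-1)}$ only adds to the family a hyperplane containing $Z$. It is thus the coboundary of the full simplex on the hyperplanes containing $Z$. The $1$-cocycles of a simplex are spanned by the coboundaries of its vertices. Therefore our cocycles are spanned by the elements
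\[
\ad(\xi_{H_\rho})\cdots\ad(\xi_{H_3})\sum_{H'\supset Z,\ H'\neq H}\xi_{(H,H')},
\]
where $H\supset Z$ is a hyperplane, $(H,H')$ is an oriented edge, and $H_3,\dots,H_\rho$ are taken in any order.

Up to a common sign, $\delta$ replaces $\xi_{(H,H')}$ by $[\xi_H,\xi_{H'}]$. By Lemma~\ref{lem:adm} the result is admissible exactly when $H=\cl(Z\cup p)$ and $H'=\cl(Z\cup q)$ for distinct points $p,q$ of $\ell$. Then $\xi_H=y_q$ and $\xi_{H'}=y_p$. So the image is spanned, in each copy, by the elements
\[
\ad(y_{p_\rho})\cdots\ad(y_{p_3})\Big[y_p,\sum_{q\subseteq\ell}y_q\Big].
\]
These are the defining relations of $\htop(\cN|_\bfb)\otimes\K$.
\end{proof}

For $\rho=1$, Theorem~\ref{thm:top} counts the circuits containing $\bfb$. With \eqref{eq:low} and Lemma~\ref{lem:link} this is the formula for matroids in \cite[Theorem~4.7]{BC22}.

\section{Computing $T^3$ for matroids}\label{sec:T3}

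The \textbf{type} of a hyperplane $H$ is $\rk(H\cap\bfb)$. For a coline $Y$, let $h(Y)$ be the number of hyperplanes of type one which contain $Y$. A \textbf{free pair} consists of two hyperplanes of type one whose intersection is a coline disjoint from $\bfb$. The number of free pairs is
\[
f(\bfb)=\sum_{Y\text{ coline},\ Y\cap\bfb=\emptyset}\binom{h(Y)}2 .
\]

\begin{lemma}\label{lem:pairs}
\leavevmode
\begin{enumerate}
\item[(i)] If $\bfb\in\N^n$ is not a $0$-$1$ vector, then $T^3_{-\bfb}(\M)=0$.
\item[(ii)] Under Convention~\ref{conv}, the elements $[\xi_H,\xi_{H'}]$, for the free pairs $\{H,H'\}$, are cocycles of $\cK$ and form a basis of $H^3(\cK^{(\geqslant2)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bfb\in\N^n$ and $\varphi\in\Hom_S(\bigwedge^2I,R)_{-\bfb}$. Let $C=E\setminus H$ and $C'=E\setminus H'$ be circuits of $\M$ with $\varphi(x^C\wedge x^{C'})\neq0$. This value is a multiple of $x^{C+C'-\bfb}$, so the set $G=E\setminus\supp(C+C'-\bfb)$ spans. Take any basis $D\subseteq G$ of $\cN$. The ideal $\mathfrak p=(x_j:j\in D)$ is a minimal prime of $I$, and it does not contain the value of $\varphi$. Since $I_{\mathfrak p}=\mathfrak pS_{\mathfrak p}$, the monomials $x^C$ and $x^{C'}$ are linearly independent in $\mathfrak pS_{\mathfrak p}/\mathfrak p^2S_{\mathfrak p}$. So for \emph{every} basis $D\subseteq G$ there are $j\neq k$ with
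\begin{equation}\label{eq:D}
C\cap D=\{j\},\qquad C'\cap D=\{k\},\qquad \bfb|_D=\{j,k\}\ \text{ as a $0$-$1$ vector}.
\end{equation}

(i) Suppose that the $l$-th entry of $\bfb$ is at least two. Then $l\in C\cap C'\cap G$. In particular $l$ is not a loop of $\cN$, and a basis $D\ni l$ contradicts \eqref{eq:D}. So the left term of \eqref{eq:quillen} vanishes in degree $-\bfb$. The right term vanishes as well, because $\Tay$ is generated in squarefree degrees.

(ii) The presentation $\Tay_1\otimes\Tay_2\to\bigwedge^2\Tay_1\to\bigwedge^2I\to0$ shows that $H^3(\cK^{(\geqslant2)})=\Hom_S(\bigwedge^2I,R)_{-\bfb}$. With the notation above, $H\cap H'$ is disjoint from $\bfb$, and it is a coline because it contains $D\setminus\{j,k\}$. Choosing $D$ to contain a basis of $G\cap\bfb=(H\cup H')\cap\bfb$, we see from \eqref{eq:D} that this set has rank two. If $H$ had type two, it would contain $j$. So $H$ has type one, and so does $H'$. Thus every cocycle is supported on free pairs.

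Conversely, a free pair $\{H,H'\}$ with intersection $Y$ is admissible. It gives a cocycle provided that no list $(H|\{H',H''\})$ with $H''\neq H'$ is admissible, and likewise with $H$ and $H'$ exchanged. Suppose that there is such a list. By Lemma~\ref{lem:adm} the flat $H'\cap H''$ meets $\bfb$, so it contains $H'\cap\bfb$. The spanning set in \eqref{eq:adm} lies in $(Y\cap H'')\cup(H\cap\bfb)\cup(H'\cap\bfb)$. The last two sets have rank one, so $Y\subseteq H''$. Then $H''\supseteq\cl(Y\cup(H'\cap\bfb))=H'$, a contradiction.
\end{proof}

The case $\rho=3$ needs more work, because $H^3(\cK^{(1)})$ contributes. Assume that $\rho=3$. Let $\cX$ be the simplicial complex of the families with $X_\sigma\in\cL_\bfb$. Its vertices have type at most two. Consider the subcomplexes $\cX_0\subseteq\cY\subseteq\cX$ given by
\begin{align*}
\cX_0&=\{\sigma\in\cX: X_\sigma\cap\bfb\neq\emptyset\},\\
\cY&=\{\sigma\in\cX:\text{all members meet $\bfb$, and all members of type one meet $\bfb$ in the same set}\}.
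\end{align*}
Then $\cK^{(1)}$ is the relative cochain complex $C^{*-1}(\cX,\cX_0;\K)$.

\begin{lemma}\label{lem:Y}
Let $\rho=3$.
\begin{enumerate}
\item[(i)] If $(\sigma'|\sigma'')$ is admissible, then either it is a free pair or $\sigma'\cup\sigma''\in\cY$. The edges of $\cY$ outside $\cX_0$ are exactly the admissible pairs of hyperplanes which are not free.
\item[(ii)] Let $\alpha$ be a $2$-cocycle on $\cY$ which vanishes on $\cX_0$ and on every triangle $\{H,H',H''\}$ for which $(H|\{H',H''\})$ is admissible. Then $\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{lem:adm}, both $X_{\sigma'}$ and $X_{\sigma''}$ meet $\bfb$. If hyperplanes of type one occur in at most one of the two families, then $\sigma'\cup\sigma''\in\cY$. If they occur in both, then $\bfb_1$ and $\bfb_2$ have rank one, so $\crk X\leqslant2$ by \eqref{eq:adm}. By Lemma~\ref{lem:adm} both families are then single hyperplanes, and they form a free pair. Conversely, an edge of $\cY$ outside $\cX_0$ has a member of type two, and its other member contains a further point of $\bfb$. So it is admissible, and it is not free.

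(ii) Suppose first that $H$ has type two and that $H',H''$ have a common element of $\bfb$. Then a triangle $\{H,H',H''\}\in\cY$ either lies in $\cX_0$, or $(H|\{H',H''\})$ is admissible. In both cases $\alpha(H,H',H'')=0$.

Now take any triangle of $\cY$. If no member has type two, it lies in $\cX_0$. So let $H$ have type two, and assume that $H'\cap H''\cap\bfb=\emptyset$. By the definition of $\cY$ we may assume that $H'$ has type two as well. Choose $y'\in H'\cap\bfb$, $y''\in H''\cap\bfb$ and a complement $X\subseteq H\cap H'\cap H''$. Then $L=\cl(X\cup\{y',y''\})$ is a hyperplane of type two, and $\{H,H',H'',L\}\in\cY$. The cocycle identity writes $\alpha(H,H',H'')$ as a signed sum of $\alpha(H,H',L)$, $\alpha(H,H'',L)$ and $\alpha(H',H'',L)$. All three vanish by the first paragraph.
\end{proof}

Define integers $\mu_\bfb(Z)$, for $Z\in\cL_\bfb$, by the recursion
\begin{equation}\label{eq:mu}
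\sum_{Z'\in\cL_\bfb,\ Z'\subseteq Z}\mu_\bfb(Z')=1 .
\end{equation}
Still for $\rho=3$, call a coline \textbf{separating} if all hyperplanes containing it have type at most one. Such a coline lies in $\cL_\bfb$, is disjoint from $\bfb$, and has $h(Y)=s(\bfb)$.

\begin{lemma}\label{lem:euler}
Let $\rho=3$. Then $H^k(\cX,\cY;\K)=0$ for $k\geqslant3$, and the Euler characteristic of the pair is
\[
\chi(\cX,\cY)=\sum_{H\text{ \rm of type }0}\mu_\bfb(H)-(s(\bfb)-1)\sum_{Y\text{ \rm separating}}\mu_\bfb(Y).
\]
\end{lemma}
\begin{proof}
For $Z\in\cL_\bfb$, let $\cX_Z$ be the full simplex on the hyperplanes containing $Z$, and put $\cY_Z=\cY\cap\cX_Z$. If one of these hyperplanes has type two, then $\cY_Z$ is a cone. This is so for all complements and for all colines which are not separating. For a separating coline, $\cY_Z$ consists of $s(\bfb)$ isolated vertices. For a hyperplane of type one it is a vertex, and for a hyperplane of type zero it is empty. In all cases $(\cX_Z,\cY_Z)$ has cohomology only in dimensions less than $\crk Z$.

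Let $G(Z)$ be the subquotient of $C^*(\cX,\cY;\K)$ spanned by the families with $X_\sigma=Z$. Then $C^*(\cX,\cY;\K)$ has a filtration with quotients $G(Z)$, and $C^*(\cX_Z,\cY_Z;\K)$ has one with quotients $G(Z')$ for $Z'\supseteq Z$. By induction on the corank and the long exact sequence, $G(Z)$ has cohomology only in dimensions less than $\crk Z\leqslant3$. This gives the vanishing. By \eqref{eq:mu},
\[
\chi(\cX,\cY)=\sum_{Z'}\chi(G(Z'))=\sum_Z\mu_\bfb(Z)\,\chi(\cX_Z,\cY_Z).
\]
Here $\chi(\cX_Z,\cY_Z)$ is $1$ for a hyperplane of type zero, $1-s(\bfb)$ for a separating coline, and $0$ otherwise.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:T3}
Let $\M$ be a matroid and $\K$ a field. The component $T^3_{\bfa-\bfb}(\M)$ vanishes unless $A=\supp\bfa\in\M$ and $\bfb$ is a nonzero $0$-$1$ vector containing no coloop of $\lk_\M A$. In that case
\[
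\dim T^3_{\bfa-\bfb}(\M)=
\begin{cases}
0&\text{if }\rho=1,\\[1ex]
\displaystyle m(\bfb)\binom{s(\bfb)-1}{2}&\text{if }\rho=2,\\[2.5ex]
\displaystyle f(\bfb)+\sum_{H\text{ \rm of type }0}\mu_\bfb(H)-(s(\bfb)-1)\sum_{Y\text{ \rm separating}}\mu_\bfb(Y)&\text{if }\rho=3,\\[3ex]
f(\bfb)&\text{if }\rho\geqslant4,
\end{cases}
\]
where $\rho=\rk\bfb$ and all the other terms are computed in the dual of $\lk_\M A$. In particular, these dimensions do not depend on $\K$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:link} and~\ref{lem:pairs}(i) we may assume that $\bfa=0$ and that Convention~\ref{conv} holds. The cases $\rho\leqslant2$ are contained in Theorem~\ref{thm:top}. If $\rho\geqslant4$, then $H^2(\cK^{(1)})=H^3(\cK^{(1)})=0$ by Proposition~\ref{prop:bounds}. So $H^3(\cK)=H^3(\cK^{(\geqslant2)})$, and Lemma~\ref{lem:pairs}(ii) applies.

Let $\rho=3$. Let $\cK'\subseteq\cK$ be spanned by the $\xi_\sigma$ with $\sigma\in\cX\setminus\cY$ and by the brackets of the free pairs. It is a subcomplex by Lemmas~\ref{lem:pairs}(ii) and~\ref{lem:Y}(i). We claim that $H^i(\cK/\cK')=0$ for $i\leqslant3$. The quotient is zero in degree one. In degree two it is spanned by the edges of $\cY$ outside $\cX_0$. By Lemma~\ref{lem:Y}(i), the second sum in \eqref{eq:delta} maps this space isomorphically onto the length two part of degree three. So $H^2(\cK/\cK')=0$, and every class of degree three is represented by a cocycle $\alpha$ of length one. Such an $\alpha$ satisfies the hypotheses of Lemma~\ref{lem:Y}(ii), so it is zero. This proves the claim.

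Therefore $H^i(\cK')=H^i(\cK)$ for $i\leqslant3$. For $i\leqslant2$ these groups vanish by \eqref{eq:low}. The complex $\cK'$ is an extension of $C^{*-1}(\cX,\cY;\K)$ by a space of dimension $f(\bfb)$ in degree three. By Lemma~\ref{lem:euler} it has no cohomology in degrees $i\geqslant4$. Taking Euler characteristics gives $\dim H^3(\cK)=f(\bfb)+\chi(\cX,\cY)$.
\end{proof}

\begin{example}\label{ex:uniform}
Let $\M$ be uniform of corank $c\geqslant2$ on $[n]$, and let $\#\bfb=s$. Then $\rho=\min\{s,c\}$, and $f(\bfb)=\binom{n-s}{c-2}\binom s2$. For $\rho=2$ we have $m(\bfb)=\binom{n-s}{c-2}$. For $\rho=3$ every coline $Y$ disjoint from $\bfb$ is separating, with $\mu_\bfb(Y)=3-c$, and $\mu_\bfb(H)=\binom{c-2}2$ for $H$ of type zero. So in this case
\[
\dim T^3_{-\bfb}(\M)=\binom{n-s}{c-2}\left(\binom s2+(s-1)(c-3)\right)+\binom{n-s}{c-1}\binom{c-2}2 .
\]
For $n\geqslant3$ isolated vertices and $s=3$ we obtain $2n-5$. This agrees with the description for flag complexes in \cite{IMP26}.
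\end{example}

\begin{corollary}\label{cor:ci}
A matroid has $T^3=0$ if and only if its Stanley--Reisner ring is a complete intersection.
\end{corollary}
\begin{proof}
Suppose that $\cN$ has a circuit $Z$ with at least three elements. Let $A$ be a maximal face of $\M$ contained in $E\setminus Z$. Apart from loops, $\lk_\M A$ consists of $\#Z$ isolated vertices. So $T^3(\M)\neq0$ by Lemma~\ref{lem:link} and Example~\ref{ex:uniform}. Otherwise $\cN$ is a direct sum of matroids of rank at most one. Then the circuits of $\M$ are pairwise disjoint, so $R$ is a complete intersection and $T^3(\M)=0$.
\end{proof}

\begin{remark}
Let $\mu$ be the M\"obius function of the lattice of flats. By the crosscut theorem, $C(X)$ has Euler characteristic $\mu(X,E)$. Hence
\[
\sum_i(-1)^i\dim\overline T{}^i_{-\bfb}=\sum_{\{X_1,\dots,X_w\}\text{ admissible}}(-1)^{w-1}(w-1)!\prod_j\mu(X_j,E).
\]
With Theorems~\ref{thm:top} and~\ref{thm:T3} and with \eqref{eq:low}, this determines $\dim T^i_{-\bfb}(\M)$ for all $i\geqslant1$ whenever $\rho\leqslant3$.
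\end{remark}

\section{Dependence of the higher modules on the field}\label{sec:field}

In this section we show that $\htop$ can contain arbitrary torsion in every rank $\rho\geqslant3$. Fix a finite poset $\Pi$ in which all maximal chains have $\rho$ elements. Let $\Pi_1,\dots,\Pi_\rho$ be its levels and $\Sigma$ its order complex. We write saturated chains as words $g_i\cdots g_j$ with $g_k\in\Pi_k$. A \textbf{segment} is a nonempty saturated chain which is not a maximal chain. It is a \textbf{prefix} if $i=1$ and a \textbf{suffix} if $j=\rho$.

Let $\varepsilon,\varepsilon_1,\dots,\varepsilon_{\rho-1}$ be a basis of $\Q^\rho$, and put $\varepsilon_\rho=-\varepsilon_1-\dots-\varepsilon_{\rho-1}$. Assign distinct powers $\tau(g)$ of $10$ to the elements $g\in\Pi$. Let $\cN_\Pi$ be the matroid on the segments given by the vectors
\[
v(g_i\cdots g_j)=\sum_{k=i}^j\big(\varepsilon_k+\tau(g_k)\,\varepsilon\big).
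\]
It is simple and has rank $\rho$. Two segments are \textbf{aligned} if their vectors are proportional modulo $\varepsilon$. This means that they occupy the same levels, or that they are a prefix and a suffix with complementary levels.

The line through two aligned segments is their alignment class. Modulo $\varepsilon$ the vectors represent edges of the complete graph $K_\rho$. So a relation between three pairwise nonaligned segments has coefficients $\pm1$, and by the choice of $\tau$ one segment is the concatenation of the other two. Thus all other lines with more than two points are the \textbf{triples} $\{u,u',uu'\}$. Writing $u$ for the generator $y_u$, we get the following rules in $\hol(\cN_\Pi)$.
\begin{enumerate}
\item[(R1)] Two segments commute unless they are aligned or lie in a common triple.
\item[(R2)] In a triple, $[u,u']=[u',uu']=[uu',u]$.
\item[(R3)] A segment commutes with the sum of its alignment class.
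\end{enumerate}
For a saturated chain put $W(g_i\cdots g_j)=[g_i,[g_{i+1},\dots[g_{j-1},g_j]\dots]]$. Letters in nonadjacent levels commute, so $W(uu')=[W(u),W(u')]$. For a maximal chain $g$ we have $W(g)\in\htop(\cN_\Pi)$.

\begin{lemma}\label{lem:ridge}
Let $\gamma$ be a chain of $\Pi$ which meets all levels except one. Then $\sum_{g\supset\gamma}W(g)=0$, where $g$ runs over maximal chains.
\end{lemma}
\begin{proof}
Let $i$ be the missing level. Reversing the order of $\Pi$ if necessary, we may assume that $i<\rho$.

\emph{Step 1: $1<i<\rho$.} Here $\gamma$ consists of a prefix $p$ and a suffix $r$. By (R3), $[p,\sum p'+\sum s]=0$, where $p'$ runs over the prefixes ending in level $i-1$ and $s$ over the suffixes starting in level $i$. Apply $\ad r$. The segment $r$ commutes with every $p'$ and with every $s$ which is not of the form $cr$. Moreover $[r,cr]=[c,r]$. If $pc$ is not a chain, then $p$ commutes with both $c$ and $r$. Hence
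\begin{equation}\label{eq:mid}
\sum_{c\,:\ pcr\text{ a chain}}[p,[c,r]]=0 .
\end{equation}

\emph{Step 2: $i=1$.} Write $\gamma=cr$ with $c\in\Pi_2$. We first claim that
\begin{equation}\label{eq:claim}
[s,[c,r]]=0\quad\text{for every suffix $s\neq cr$ starting in level two.}
\end{equation}
Write $s=c'r'$ with $c'\in\Pi_2$. Let $q'\in\{c',r'\}$, and let $q\neq q'$ be aligned with $q'$. By (R1), $s$ commutes with all members of this alignment class except $q'$. By (R3), $[q,q']$ is a sum of brackets of those members. So $[s,[q,q']]=0$, and the Jacobi identity gives $[q,[s,q']]=0$. Recall also that $[s,c']=-[s,r']$ by (R2).

If $c\neq c'$, then $[s,[c,r]]=[c,[s,r]]$. This is zero if $r\neq r'$, and it equals $-[c,[s,c']]=0$ if $r=r'$. If $c=c'$, then $r\neq r'$ and $[s,[c,r]]=[[s,c'],r]=[r,[s,r']]=0$. This proves \eqref{eq:claim}.

By (R3) we have $\sum_{a\in\Pi_1}[a,cr]+\sum_{s\neq cr}[s,cr]=0$, with $s$ as in \eqref{eq:claim}. Apply $\ad r$. A term of the second sum becomes $[[r,s],cr]+[s,[c,r]]$. The bracket $[r,s]$ is zero unless $s=c'r$, and then it equals $[c',r]$. So both summands vanish by \eqref{eq:claim}, applied to $c'r$ and to $cr$ respectively. Since $r$ commutes with every $a$, and $c$ commutes with $a$ unless $a<c$, we are left with
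\begin{equation}\label{eq:end}
\sum_{a<c}[a,[c,r]]=0 .
\end{equation}

\emph{Step 3.} Let $p=g_1\cdots g_k$ be a prefix with $k\leqslant\rho-2$, and put $p_j=g_1\cdots g_j$. By (R2), $[p_j,p_{j+1}]=-[p_j,g_{j+1}]$. By (R1), $p_j$ commutes with $g_{j+2},\dots,g_k$. Descending induction on $j$ gives $\ad(p_j)\cdots\ad(p_{k-1})\,p=\pm[p_j,W(g_{j+1}\cdots g_k)]$. In particular
\[
\ad(p_1)\cdots\ad(p_{k-1})\,p=\pm W(p).
\]
In the same way the shorter suffixes contained in a suffix $r$ turn it into $\pm W(r)$.

Apply the operators for $p$, and then those for $r$, to \eqref{eq:mid}. The former commute with $c$ and $r$, and the latter with $c$ and the letters of $W(p)$. None of them depends on $c$. We obtain $\sum_c[W(p),[c,W(r)]]=0$. Applying the operators for $r$ to \eqref{eq:end} gives $\sum_a[a,[c,W(r)]]=0$. These are the required relations.
\end{proof}

To see that the elements $W(g)$ satisfy no further relations we use the ring $\mathfrak t=\hol(K_{\rho+1})$ of the complete graph on $\{0,\dots,\rho\}$, with generators $t_{kl}$. The elements $z_k=t_{0k}$ freely generate a Lie subring, which is an ideal \cite{FR85,Koh85}. For $k,l\geqslant1$ we have $[t_{kl},z_k]=[z_k,z_l]$, and $t_{kl}$ commutes with $z_j$ for $j\neq k,l$. The ideal contains $\mathfrak t^{\mathrm{top}}$. Let $\kappa:\mathfrak t^{\mathrm{top}}\to\Z$ be the coefficient of the associative word $z_1z_2\cdots z_\rho$.\footnote{This functional is suggested by the symbols of iterated integrals and of Goncharov's correlators \cite{Gon19}. We do not use that theory.}

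\begin{lemma}\label{lem:psi}
There is a homomorphism $\Psi:\htop(\cN_\Pi)\to H^{\rho-1}(\Sigma;\Z)$ which sends $W(g)$ to $(-1)^{\rho-1}$ times the class of the cochain $g^*$ dual to $g$, for every maximal chain $g$.
\end{lemma}
\begin{proof}
Let $\cN^+$ be $\cN_\Pi$ with the vector $\varepsilon$ added, so that $\hol(\cN_\Pi)=\hol(\cN^+)/(y_\varepsilon)$. For a maximal chain $g$, the segments in $g$ together with $\varepsilon$ form the cycle matroid of $K_{\rho+1}$. Here $g_i\cdots g_j$ is the edge $\{i-1,j\}$, and $\varepsilon$ is the edge $\{0,\rho\}$. Sending all other generators to zero defines a homomorphism $\pi_g:\hol(\cN^+)\to\mathfrak t$. For $\omega\in\htop(\cN^+)$ let $\Psi(\omega)$ be the cochain $g\mapsto\kappa(\pi_g\omega)$. We have $\pi_gW(g)=(-1)^{\rho-1}[z_1,[z_2,\dots[z_{\rho-1},z_\rho]\dots]]$, and $\pi_{g'}W(g)=0$ for $g'\neq g$. So $\Psi(W(g))=(-1)^{\rho-1}g^*$.

It remains to show that $\Psi(\omega)$ is a coboundary for $\omega=\ad(u_{\rho-1})\cdots\ad(u_1)\,y_\varepsilon$. The element $\pi_g\omega$ is zero unless $g$ contains all the $u_k$, and it is the same for all $g$ which do. Assume that $\kappa(\pi_g\omega)\neq0$. The edges $u_k$ and $\{0,\rho\}$ form a spanning tree of $K_{\rho+1}$. Removing $\{0,\rho\}$ leaves two trees, with vertex sets $V_0\ni0$ and $V_1\ni\rho$.

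Edges inside $V_0$ commute with edges inside $V_1$, so we may apply the latter first. They turn $z_\rho$ into a multilinear Lie element $\eta$ in the $z_k$ with $k\in V_1$. An edge inside $V_0$ acts either as some $\ad z_k$, or as a derivation which kills $\eta$ and preserves the Lie ring generated by the $z_k$ with $k\in V_0\setminus\{0\}$. So $\pi_g\omega$ is a Lie element in $\eta$ and these $z_k$, and it is linear in $\eta$. In each of its associative words the letters from $V_1$ are therefore adjacent. Since $z_1\cdots z_\rho$ occurs, $V_1=\{i,\dots,\rho\}$ for some $i$.

It follows that the union of the $u_k$ is a chain $\gamma$ which misses exactly the level $i$. Hence $\Psi(\omega)$ is a multiple of $\sum_{g\supset\gamma}g^*$, which is the coboundary of $\pm\gamma^*$.
\end{proof}

\begin{theorem}\label{thm:field}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\Pi$ be as above, with $\rho\geqslant3$, and let $\M_\Pi$ be the dual of $\cN_\Pi$, with ground set $E$. Over every field, $H^{\rho-1}(\Sigma;\K)$ is a direct summand of $T^{2\rho-1}_{-E}(\M_\Pi)$.
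\item[(ii)] For every $i\geqslant4$ and every prime $p$ there is a matroid $\M$ of corank $\lfloor i/2\rfloor+1$, representable over $\Q$, such that $\dim T^i_{-E}(\M)$ is strictly larger over $\mathbb F_p$ than over $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ridge}, $g^*\mapsto W(g)$ defines a map $H^{\rho-1}(\Sigma;\Z)\to\htop(\cN_\Pi)$. By Lemma~\ref{lem:psi} it is split injective. The only complement of $\bfb=E$ is $\emptyset$, so Theorem~\ref{thm:top} gives $T^{2\rho-1}_{-E}(\M_\Pi)\cong\htop(\cN_\Pi)\otimes\K$. As $\Sigma$ has dimension $\rho-1$, we have $H^{\rho-1}(\Sigma;\K)=H^{\rho-1}(\Sigma;\Z)\otimes\K$. This proves (i).

For (ii) put $\rho=\lfloor i/2\rfloor+1\geqslant3$, so that $i$ is $2\rho-2$ or $2\rho-1$. Attach a disc to a circle by a map of degree $p$, and suspend the result $\rho-3$ times. Let $\Pi$ be the poset of nonempty faces of a triangulation of this space. Then $H^{\rho-1}(\Sigma;\Z)=\Z/p$, so $\htop(\cN_\Pi)$ has $p$-torsion. This proves the claim for $i=2\rho-1$.

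By Theorem~\ref{thm:top} we have $H^{2\rho}(\cK_\Z\otimes\K)=0$ for all fields, so $H^{2\rho}(\cK_\Z)=0$. By the universal coefficient theorem, the jump in degree $2\rho-1$ therefore comes from $p$-torsion in $H^{2\rho-1}(\cK_\Z)$. By the same theorem, this torsion also makes $H^{2\rho-2}(\cK_\Z\otimes\mathbb F_p)$ larger than $H^{2\rho-2}(\cK_\Z\otimes\Q)$. We conclude by Proposition~\ref{prop:complex}.
\end{proof}

To sum up, the multigraded dimensions of $T^i$ of a matroid are given by counting formulas for $i=1$ \cite{BC22}, for $i=2$ \cite{Wan26} and for $i=3$. For each larger $i$ they are not determined by the matroid alone.

\end{document}
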